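\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\title{Network delay under max--min fair bandwidth sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study delay in the Massouli\'e--Roberts model of bandwidth sharing under the weighted max--min fair policy, with Poisson arrivals and load at most $1-\e$ at each link. We show that the mean sojourn time of a document, per unit of its size, is at most $C\e^{-2}\log(2D)\log(2/\e)$, where $D$ is the maximal route length. The constant $C$ is absolute: it depends neither on the network nor on the service distributions, which need only have finite means. The bound is sharp up to the factor $\log(2/\e)$. In particular, max--min fairness does not obey the usual $\e^{-1}$ heavy traffic scaling, and we identify the networks where this scaling fails. Assume the routing matrix has full row rank. If some nonempty set of critically loaded links is met by no route in exactly one link, the number of documents is at least of order $\e^{-2}$, for all service distributions. Otherwise, it is of order $\e^{-1}$ for exponential service times, although heavy tails can raise it to $\e^{-2+o(1)}$.
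\end{abstract}

\section{Introduction}\label{intro}

In the connection level model of Massouli\'e and Roberts \cite{MR}, documents arrive at random on the routes of a network and are transferred at rates set by a bandwidth sharing policy. The two classical policies are max--min fairness and proportional fairness. The first question about such a policy is whether it is stable when the load at each link is below capacity. The question behind it is how long transfers take. Since the Internet is very large and its document sizes are heavy tailed, one would like an answer that depends neither on the size of the network nor on the service distributions.

Stability for exponential service times was shown by de Veciana, Lee and Konstantopoulos \cite{dV} and, for the family of $\alpha$-fair policies, by Bonald and Massouli\'e \cite{BM}. Massouli\'e \cite{Mas} treated proportional fairness with service times of phase type. Bramson \cite{Br} proved that weighted max--min fair networks are stable for renewal arrivals and general service times with $2+\delta$ moments. Paganini et al.\ \cite{Pag} and Fu and Williams \cite{FW} established the stability of $\alpha$-fair fluid models with general service times.

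For proportional fairness, much is also known about delay. Let $1-\e$ be the load at the most heavily loaded links. Diffusion limits as $\e\to0$, and the behavior of the equilibria, are studied in \cite{Kang,YY,STZ,VZZ}. Wang et al.\ \cite{Wang} showed that, when the routing matrix has full row rank, the mean number of documents is asymptotic to $\e^{-1}$ times the number of critically loaded links. This holds for exponential service times and for a class of phase type service times.

Much less is known for max--min fairness. It has been compared numerically with other policies on small networks \cite{BMPV,BRo}. Bonald and Prouti\`ere \cite{BP} obtain distribution free bounds for monotone networks by comparison with balanced networks, but the dominating network need not be stable at all subcritical loads. The work closest to ours is that of Fayolle et al.\ \cite{Fay}. They showed that max--min fairness is dominated by a simpler policy, the min policy, and studied the latter through mean field equations for large symmetric networks with exponential service times. For star networks, these equations give queues of order $\e^{-2}$ \cite{Fay,FL}. The min policy discards capacity that max--min fairness would use, so this gives no lower bound for max--min fairness.

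Here, we prove a bound on delay under weighted max--min fairness that holds for every network, every subcritical load and all service distributions with finite means. Up to logarithms it is of order $\e^{-2}$. We then show that this exponent is correct. It is attained already in a network with three links, where max--min fairness is therefore worse than proportional fairness by an unbounded factor, and we give a combinatorial criterion for when it is attained.

\subsection*{Description of the model}

There are finite sets $\cR$ of routes and $\cL$ of links. Documents arrive on the routes $r$ according to independent Poisson processes of rates $\nu_r>0$. Their service times (sizes) are positive and independent, with distribution functions $H_r$ and means $m_r<\infty$. We set $\rho_r=\nu_rm_r$. When the numbers of documents on the routes are $z=(z_r)$, each document on $r$ is served at rate $\lambda_r(z)$, and the route as a whole at rate $\Lambda_r(z)=z_r\lambda_r(z)$. The rates must satisfy
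\[
\sum_r A_{l,r}\Lambda_r(z)\le c_l\qquad\text{for all }l\in\cL,
\]
and $l$ is \emph{saturated} when equality holds. As in \cite{Br}, we allow arbitrary $A_{l,r}\ge0$. This covers dominant resource fairness \cite{Gh} as well as the usual case $A_{l,r}\in\{0,1\}$. Route $r$ \emph{uses} link $l$, written $l\in r$, if $A_{l,r}>0$. Each route uses at least one link.

The \emph{weighted max--min fair} (WMMF) policy with weights $w_r>0$ maximizes the smallest of the ratios $\lambda_r/w_r$ over nonempty routes, then the next smallest, and so on. Equivalently \cite{BG}, each nonempty route $r$ has a \emph{bottleneck}: a saturated link $l\in r$ such that $\lambda_q/w_q\le\lambda_r/w_r$ for all nonempty routes $q$ using $l$.

A change of units removes the weights and capacities. Set $a=\max_{l,r}A_{l,r}w_r/c_l$, multiply service times and service rates on route $r$ by $a/w_r$, and replace $A_{l,r}$ by $A_{l,r}w_r/(ac_l)$. This changes neither the departure times nor the ratio of load to capacity at any link. We therefore assume throughout that
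\begin{equation}\label{norm}
w_r=1,\qquad c_l=1,\qquad 0\le A_{l,r}\le1 .
\end{equation}
We set $Y_l(z)=\sum_rA_{l,r}z_r$. When $A$ has entries $0$ and $1$, this is the number of documents at link $l$.

The process of residual service times regenerates whenever the network empties. We say that the network \emph{has an equilibrium} if the regeneration cycles have finite mean. The law of the state, starting from the empty state, then converges in total variation to a stationary law (\cite{As}, Chapter VI). In equilibrium, $Z=(Z_r)$ denotes the numbers of documents, $Y_l=Y_l(Z)$, and $T_r(s)$ denotes the sojourn time of a document with service time $s$ that arrives on route $r$.

\subsection*{Main results}

Our first result applies to all networks.

\begin{theorem}\label{thm1}
There is an absolute constant $C_1$ with the following property. Suppose that each route of a WMMF network uses at most $D$ links and that, for some $\e\in(0,1)$,
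\begin{equation}\label{load}
\sum_rA_{l,r}\rho_r\le1-\e\qquad\text{for all }l.
\end{equation}
Then the network has an equilibrium and, for all $l$, $r$, $s>0$ and $p\ge10\e^{-1}\log(2D)$,
\begin{equation}\label{main1}
\|Y_l\|_p\vee\|T_r(s)/s\|_p\le C_1\,p\,\e^{-1}\log(2/\e).
\end{equation}
In particular,
\begin{equation}\label{main2}
E[Y_l]\vee E[T_r(s)/s]\le 10\,C_1\,\e^{-2}\log(2D)\log(2/\e).
\end{equation}
If all service times are exponential with the same mean, the factor $\log(2/\e)$ can be omitted from both bounds.
\end{theorem}

The bounds do not involve the number of links, the number of routes through a link, or the distributions $H_r$. By (\ref{main1}), the variables $Y_l$ and $T_r(s)/s$ have exponential tails even when the service times have infinite variance. The proof applies without change to the min policy of \cite{Fay}. It also applies, with $D=|\cL|$, to the wider class of policies in \cite{Br}, which maximize only the smallest rate.

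We next fix a network and let the load approach capacity. Fix $A$, the distributions $H_r$, and rates $\nu^*_r>0$ for which $\rho^*_r=\nu^*_rm_r$ satisfies $\max_l(A\rho^*)_l=1$. Set
\begin{equation}\label{ht}
\nu_r=(1-\e)\nu_r^*,\qquad \e\in(0,1/2].
\end{equation}
Link $l$ is \emph{critical} if $(A\rho^*)_l=1$. A \emph{stopping set} is a nonempty set $S$ of critical links such that no route uses exactly one link of $S$. The term is borrowed from coding theory \cite{Di}. We write $|Z|=\sum_rZ_r$.

\begin{theorem}\label{thm2}
Assume (\ref{ht}), that $A$ has full row rank, and that there is a stopping set. Then, for all service distributions with finite means,
\begin{equation}\label{low}
\lim_{c\to0}\ \limsup_{\e\to0}P(|Z|\le c\e^{-2})=0 .
\end{equation}
\end{theorem}

Together with Theorem \ref{thm1}, this gives $E[|Z|]=\e^{-2+o(1)}$. It applies, for instance, to a symmetrically loaded ring with an odd number of links, in which each route uses two adjacent links. The rank condition is the one assumed in \cite{YY,Wang}. It cannot be dropped: a single route through two identical links has a stopping set, but is just a processor sharing queue.

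For exponential service times, stopping sets are the only obstruction to the usual scaling.

\begin{theorem}\label{thm3}
Assume (\ref{ht}), that $A$ has full row rank, and that the service times are exponential. Set $\beta=2$ if there is a stopping set, and $\beta=1$ otherwise. Then there are $0<c<C<\infty$ such that, for small $\e$,
\[
c\,\e^{-\beta}\le E[|Z|]\le C\e^{-\beta}.
\]
\end{theorem}

The dependence on route length in Theorem \ref{thm1} is also correct.

\begin{theorem}\label{thm4}
There is an absolute constant $c>0$ such that, for each $D\ge3$ and $\e\le10^{-3}$, some network satisfying the assumptions of Theorem \ref{thm1} has $E[Y_l]\ge c\,\e^{-2}\log D$ for all $l$. One can take $A_{l,r}\in\{0,1\}$ and all service times exponential with mean $1$.
\end{theorem}

So, for exponential service times with a common mean, the worst case is exactly of order $\e^{-2}\log D$. Our last result shows that, in the absence of a stopping set, even the exponent can depend on the service distributions. Consider the network with two links and four routes given by
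\begin{equation}\label{ex}
A=\begin{pmatrix}1&1/2&1&0\\ 1/2&1&0&1\end{pmatrix},\qquad \nu_r^*=2/5,\quad m_r=1,
\end{equation}
where $H_1=H_2=H$, and $H_3$ and $H_4$ are exponential. There is no stopping set, so $E[|Z|]$ is of order $\e^{-1}$ when $H$ is exponential.

\begin{theorem}\label{thm5}
Assume (\ref{ht}) and (\ref{ex}), and that $H$ has infinite second moment. Then, for an absolute constant $c>0$ and small $\e$,
\[
E[|Z|]\ge c\,\e^{-1}\int_0^\infty(s\wedge\e^{-1})^2\,dH(s).
\]
\end{theorem}

A tail $1-H(s)$ of order $s^{-\alpha}$, with $1<\alpha<2$, thus gives $E[|Z|]\ge c\e^{-(3-\alpha)}$. A tail of order $s^{-1}(\log s)^{-2}$ gives $E[|Z|]=\e^{-2+o(1)}$.

Unlike \cite{Br}, we assume Poisson arrivals. We do not know whether the factor $\log(2/\e)$ in (\ref{main2}) is ever needed, or whether the case $\beta=1$ of Theorem \ref{thm3} extends to all service times with finite variance.

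\subsection*{Outline of the paper and main ideas}

Section \ref{sec2} collects background. Theorem \ref{thm1} is reduced in Section \ref{sec3} to two inequalities, which are proved in Section \ref{sec4}. Call $1/\lambda_r$ the \emph{slowdown} on route $r$; it is at most $\max_{l\in r}Y_l$. The first inequality bounds the $p$th moment of $Y_l$ by $(1-\e/2)^{p-1}$ times a moment of the slowdowns of the documents at $l$. Replacing the maximum along a route by a sum costs a factor $D$, which is absorbed once $p$ is of order $\e^{-1}\log(2D)$. The second inequality removes the dependence between the presence of a document and its slowdown. This is what makes the bound independent of the size of the network.

Theorem \ref{thm2} is proved in Section \ref{sec5}. The mechanism can be seen in the triangle, which has three links and one route for each pair of links. If $z_1\ge z_2\ge z_3>0$, then
\[
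\Lambda_1=\frac{z_1}{z_1+z_2},\qquad \Lambda_2=\Lambda_3=\frac{z_2}{z_1+z_2},
\]
and the link shared by routes $2$ and $3$ has unused capacity $(z_1-z_2)/(z_1+z_2)$. In equilibrium, the mean unused capacity is $\e$. Random fluctuations keep $z_1-z_2$ at least of order $|z|^{1/2}$, which forces $|z|$ to be at least of order $\e^{-2}$. In general, all links of a stopping set can be saturated only at such ``ties.'' The main work is to show that, for arbitrary service distributions, the equilibrium does not concentrate near them.

Theorem \ref{thm3} is proved in Section \ref{sec6}, and Theorems \ref{thm4} and \ref{thm5} in Section \ref{sec7}. Those sections set the mean drift of suitable test functions equal to zero, as in \cite{ES,Wang}.

\subsection*{Notation}

We write $\bar H_r=1-H_r$, $|z|=\sum_r|z_r|$ and $\|\xi\|_p=E[|\xi|^p]^{1/p}$. Maxima and minima are denoted by $\vee$ and $\wedge$. Constants $c$ and $C$ are positive and may change from line to line. In Sections \ref{sec5} and \ref{sec6}, they may depend on $A$, $\nu^*$ and the $H_r$, but not on $\e$.

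\section{Background on the policy and the equilibrium}\label{sec2}

\subsection*{Properties of the policy}

For an empty route, set $\lambda_r(z)=\infty$ and $\Lambda_r(z)=0$. If $l$ is a bottleneck for $r$, then $1=(A\Lambda)_l\le\lambda_rY_l$. Hence
\begin{equation}\label{min}
\frac1{\lambda_r(z)}\le Y_l(z)\le\max_{l'\in r}Y_{l'}(z)\le|z| .
\end{equation}
This is the only property of the policy needed for Theorem \ref{thm1}. For Theorem \ref{thm2}, we also need to know that the allocation to a route is Lipschitz on its own scale and is not affected by faster routes.

\begin{lem}\label{lip}
There is $C_0\ge1$, depending only on $A$, such that $\Lambda_r(z)\le C_0$ for all $r$ and $z$, and such that the following holds. Given $z$ and $z'$, set $\mu_q=\lambda_q(z)\wedge\lambda_q(z')$ and, when $\mu_r<\infty$,
\[
d_r=\mu_r\sum_{q:\,\mu_q\le\mu_r}|z_q-z'_q| .
\]
Then $|\Lambda_r(z)-\Lambda_r(z')|\le C_0d_r$. If $\lambda_r(z')\le\lambda_r(z)<\infty$, then also $z_r(\lambda_r(z)-\lambda_r(z'))\le C_0d_r$.
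\end{lem}

\begin{proof}
The bound on $\Lambda_r$ follows from the capacity constraints. For $\mu_q<\infty$, set
\[
e_q=\Lambda_q(z')-\Lambda_q(z)-(z'_q-z_q)\mu_q=z'_q(\lambda_q(z')-\mu_q)-z_q(\lambda_q(z)-\mu_q),
\]
with $0\cdot\infty=0$. It suffices to show that $|e_r|\le Cd_r$. Suppose $e_r>0$, so that $\mu_r=\lambda_r(z)$; the case $e_r<0$ is symmetric. Let $l$ be a bottleneck for $r$ in state $z$. Since $l$ is saturated in $z$,
\[
\sum_{q:\,z_q>0}A_{l,q}\bigl(\Lambda_q(z')-\Lambda_q(z)\bigr)\le0 .
\]
Each $q$ in this sum that uses $l$ has $\mu_q\le\lambda_q(z)\le\mu_r$, and the first inequality is strict if $e_q<0$. Therefore
\[
A_{l,r}|e_r|\le d_r+\sum_{q:\,\mu_q<\mu_r}|e_q| .
\]
Since $d_q\le d_r$ when $\mu_q<\mu_r$, the claim follows by induction, taking the routes in increasing order of $\mu_r$.
\end{proof}

\subsection*{A comparison principle}

The following observation is standard; compare \cite{Fay,BP}.

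\begin{lem}\label{comp}
Consider two networks that receive the same documents during $(t_0,t_1]$. Suppose that at time $t_0$ each document in the first is also in the second, with at least as large a residual service time. Suppose also that, at any time in $[t_0,t_1]$ when each document in the first is also in the second, each is served at least as fast in the first. Then the ordering of residual service times holds throughout $[t_0,t_1]$.
\end{lem}

\begin{proof}
The ordering is preserved between consecutive arrival or departure times of the two networks, and also at those times, of which there are finitely many.
\end{proof}

\subsection*{Stationary processes}

A network in equilibrium will be regarded as a stationary, right continuous process on the whole time axis. Everything that arrives during a regeneration cycle departs during that cycle. So departures from route $r$ occur at mean rate $\nu_r$, and
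\begin{equation}\label{cons}
E[\Lambda_r(Z)]=\rho_r .
\end{equation}
Let $I_l(z)=1-(A\Lambda(z))_l\ge0$ denote the unused capacity at $l$. Under (\ref{ht}),
\begin{equation}\label{idle}
E[I_l(Z)]=\e\qquad\text{for each critical link }l.
\end{equation}

We will use the maximal ergodic inequalities (\cite{Kr}, Chapter 1). For a nonnegative measurable stationary process $\xi(t)$, set $\xi^*=\sup_{t>0}t^{-1}\int_0^t\xi(t')\,dt'$. Then, for $K>0$ and $p\ge2$,
\begin{equation}\label{max}
P(\xi^*>K)\le E[\xi(0)]/K,\qquad \|\xi^*\|_p\le2\|\xi(0)\|_p .
\end{equation}
The first inequality also holds when the integral is replaced by the number of points in $(0,t]$ of a stationary point process, and $E[\xi(0)]$ by its rate. (Apply the discrete inequality to intervals of length $2^{-n}$.) The same statements hold in reversed time. For positive $\xi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
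\int_0^t\frac{dt'}{\xi(t')}\ge\frac t{\xi^*}\qquad\text{for all }t>0 .
\end{equation}

\section{Summary of the proof of Theorem \ref{thm1}}\label{sec3}

In this section, we introduce a family of networks that dominate the WMMF network, state two bounds for them, and derive Theorem \ref{thm1} from these bounds. We assume (\ref{load}) here and in Section \ref{sec4}.

\subsection*{The networks $\cN(b,K)$}

For integers $b,K\ge1$, let $\cN(b,K)$ be the network in which each document on route $r$ is served at rate $1/X_r$, where
\begin{equation}\label{X}
X_r=K\wedge\Bigl(b+\max_{l\in r}Y_l\Bigr).
\end{equation}
These rates are not required to satisfy the capacity constraints. One can think of $b$ as a number of permanent documents at each link. The truncation at $K$ ensures that all moments are finite, and will be removed.

All of these networks are driven by one Poisson input on the whole time axis. A document with service time $s$ leaves $\cN(b,K)$ within time $Ks$. So the network is dominated by an $M/G/\infty$ queue, whose length is Poisson with mean $K\sum_r\rho_r$. This queue is almost surely empty at arbitrarily early and arbitrarily late times. Starting $\cN(b,K)$ empty at such times defines a stationary version, whose variables we denote by $Z^b_r(t)$, $Y^b_l(t)$ and $X^b_r(t)$. We suppress $K$, and omit $t$ when $t=0$. For fixed $K$, all moments of $|Z^b|$ are bounded uniformly in $b$.

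\subsection*{Two bounds}

For $p\ge2$, set
\begin{equation}\label{B}
B=2p\,\e^{-1}\bigl(1+3\log(2/\e)\bigr).
\end{equation}
If all service times are exponential with the same mean, set $B=16p/\e$ instead. In both cases, $B\ge4p/\e$.

\begin{prop}\label{link}
For all $b$, $K$, $l$ and $p\ge2$,
\[
E[(Y^b_l)^p]\le(1-\e/2)^{p-1}\sum_rA_{l,r}E\bigl[Z^b_r\,(X^b_r)^{p-1}\bigr]+B^p .
\]
\end{prop}

\begin{prop}\label{tag}
For all $b$, $K$, $r$ and $p\ge2$,
\[
E\bigl[Z^b_r\,(X^b_r)^{p-1}\bigr]\le2\rho_r\,E\bigl[(X^{b+1}_r)^p\bigr].
\]
\end{prop}

\subsection*{Derivation of Theorem \ref{thm1}}

Let $p\ge10\e^{-1}\log(2D)$. Then $p-1\ge4\e^{-1}\log(4D)$, and so
\begin{equation}\label{p}
2D(1-\e/4)^{p-1}\le1/2 .
\end{equation}
Fix $K$ and set $M(b)=\max_lE[(Y^b_l)^p]$. By the two propositions, (\ref{load}) and (\ref{X}),
\[
M(b)\le2D(1-\e/2)^{p-1}\max_lE\bigl[(b+1+Y_l^{b+1})^p\bigr]+B^p .
\]
By convexity, $(x+y)^p\le(4x/\e)^p+(1-\e/4)^{1-p}y^p$ for $x,y\ge0$. Since $1-\e/2\le(1-\e/4)^2$, it follows from (\ref{p}) that
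\[
M(b)\le\tfrac12M(b+1)+\tfrac12\bigl(4(b+1)/\e\bigr)^p+B^p .
\]
The sequence $M(b)$ is bounded, so we may iterate. Using $x^p\le p^pe^{x/e}$, we obtain
\begin{equation}\label{M1}
M(1)\le2B^p+(4/\e)^p\sum_{j\ge1}2^{-j}(j+1)^p\le2B^p+4(4p/\e)^p\le6B^p .
\end{equation}

This bound does not depend on $K$. By Lemma \ref{comp}, the set of documents in $\cN(1,K)$ at a given time increases with $K$. Let $\bar Y_l(t)$ be the limit of $Y^1_l(t)$ as $K\to\infty$, and set $\bar X_r(t)=1+\max_{l\in r}\bar Y_l(t)$. These processes are stationary. Since $(6D)^{1/p}\le2$, (\ref{M1}) gives
\begin{equation}\label{bar}
\|\bar Y_l(0)\|_p\le2B,\qquad\|\bar X_r(0)\|_p\le3B .
\end{equation}

Now start the WMMF network empty at a time $t_0<0$, with the same input and possibly one additional document. We do not count the additional document in $Y_l$. By (\ref{min}), the slowdown on $r$ is at most $1+\max_{l\in r}Y_l$. On a bounded time interval, this is at most $K$ as soon as $K$ exceeds the number of arrivals there. Lemma \ref{comp} then applies to the documents other than the additional one, with $\cN(1,K)$ as the second network. Consequently, for all $t\ge t_0$,
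\begin{equation}\label{dom}
Y_l(t)\le\bar Y_l(t),\quad\text{and each document on $r$ is served at rate at least }1/\bar X_r(t).
\end{equation}

Consider first the case with no additional document. The comparison shows that each document present at time $0$ is present in $\cN(1,K)$ for large $K$. By (\ref{bar}), only finitely many documents have the latter property. So the total work at time $0$ is bounded by a finite random variable $W$, which is a function of the arrivals up to time $0$ and does not depend on $t_0$. Choose $w$ with $P(W\le w)\ge1/2$. By (\ref{min}), a nonempty network performs work at total rate at least $1$. It is therefore empty at time $w$ with probability at least $\frac12e^{-|\nu|w}$, for every $t_0$. Hence the regeneration cycles have finite mean, and the network has an equilibrium.

Next, add a document with service time $s$ on route $r$ at time $0$. By (\ref{dom}) and (\ref{cs}), its sojourn time is at most $s\bar X_r^*$. Letting $t_0\to-\infty$ and using (\ref{max}) and (\ref{bar}), we obtain in equilibrium
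\[
\|Y_l\|_p\le2B,\qquad\|T_r(s)\|_p\le6Bs .
\]
This proves Theorem \ref{thm1}. \qed

\section{Upper bounds for the networks $\cN(b,K)$}\label{sec4}

Here, we prove Propositions \ref{link} and \ref{tag}.

\subsection*{Upper bounds at a single link}

The Lyapunov function below is related to that of Paganini et al.\ \cite{Pag} for $\alpha$-fair fluid models, which is a weighted integral of a power of the tail of the residual service times on a route. There are two differences. We combine all documents at a link, although they are served at different rates. We also include a shift $\varphi$, which absorbs the effect of the jumps at arrivals.

\begin{proof}[Proof of Proposition \ref{link}]
We drop the superscript $b$ and write $Y=Y_l$. Set
\[
g(s)=\sum_rA_{l,r}\nu_r\bar H_r(s),\qquad\sigma(s)=\frac\e2+\int_s^\infty g(s')\,ds' .
\]
By (\ref{load}), $\e/2\le\sigma(s)\le1-\e/2$. For $s,y\ge0$, set
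\[
\varphi(s)=p\bigl(1-3\log\sigma(s)\bigr),\qquad u(s,y)=\frac{y+\varphi(s)}{\sigma(s)},\qquad\Phi(s,y)=\sigma(s)\,u(s,y)^p .
\]
Then $\partial_y\Phi=pu^{p-1}$ and, for almost all $s$,
\[
\partial_s\Phi=g\,\bigl[(p-1)u^p+3p^2u^{p-1}/\sigma\bigr].
\]
Since $\varphi\ge p$, we have $u(s,y+1)=u+1/\sigma\le(1+1/p)u$, where $u=u(s,y)$. By the mean value theorem, $u(s,y+1)^p\le u^p+3pu^{p-1}/\sigma$. Hence
\begin{equation}\label{HJ}
(p-1)\,g(s)\,u(s,y+1)^p\le\partial_s\Phi(s,y).
\end{equation}

Label the documents on routes using $l$ in decreasing order of their residual service times $s_1\ge s_2\ge\cdots$, and let $r_j$ be the route of document $j$. Divide $[0,Y]$, from left to right, into intervals $\Delta_1,\Delta_2,\ldots$ of lengths $A_{l,r_1},A_{l,r_2},\ldots\,$. Set $y(s)=\sum_jA_{l,r_j}1\{s_j>s\}$ and
\[
V=\int_0^\infty\!\!\int_0^{y(s)}u(s,y)^p\,dy\,ds=\sum_j\int_0^{s_j}\!\!\int_{\Delta_j}u(s,y)^p\,dy\,ds .
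\]
Between arrivals and departures, the residual service times move linearly, so their order changes only finitely often. The function $V$ is continuous at such changes and at departures. Service therefore decreases $V$ at rate
\[
V^-=\sum_j\frac1{X_{r_j}}\int_{\Delta_j}u(s_j,y)^p\,dy .
\]
An arrival on route $r$ with service time $x$ increases $y(s)$ by $A_{l,r}\le1$ for $s<x$. So arrivals increase $V$ at mean rate at most
\[
V^+=\int_0^\infty g(s)\,u(s,y(s)+1)^p\,ds .
\]

Following $\Phi$ along the staircase graph of $y(\cdot)$, from $(0,Y)$ to $(\infty,0)$, gives
\[
\Phi(\infty,0)-\Phi(0,Y)=\int_0^\infty(\partial_s\Phi)(s,y(s))\,ds-\sum_j\int_{\Delta_j}p\,u(s_j,y)^{p-1}\,dy .
\]
Here, $\Phi(\infty,0)\le B^p$ and $\Phi(0,Y)\ge(1-\e/2)^{1-p}Y^p$. We combine this identity with (\ref{HJ}) and with Young's inequality in the form
\begin{equation}\label{young}
p\,u^{p-1}-(p-1)u^p/X\le X^{p-1},\qquad u\ge0,\ X>0,
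\end{equation}
applied on $\Delta_j$ with $X=X_{r_j}$. The result is
\begin{equation}\label{drift}
(p-1)(V^+-V^-)\le\sum_rA_{l,r}Z_rX_r^{p-1}-(1-\e/2)^{1-p}Y^p+B^p .
\end{equation}

Start $\cN(b,K)$ empty at time $0$. Both $V^+$ and $V^-$ are bounded by polynomials in the number of documents, whose moments are bounded uniformly in time. So
\[
0\le E[V(t)]\le\int_0^tE[V^+(t')-V^-(t')]\,dt' .
\]
This network coincides with the stationary version once the dominating $M/G/\infty$ queue has emptied. Dividing by $t$ and letting $t\to\infty$, we conclude that the right side of (\ref{drift}) has nonnegative mean for the stationary version. This proves the proposition with $B$ as in (\ref{B}). Note that we have not assumed that $V$ has finite mean in equilibrium.

Suppose now that all service times are exponential with the same mean. Set $\sigma=1-\e/2$ and $y=(Y-1)\vee0$. The mean drift of $Y^{p+1}$ is zero, so
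\[
E\Bigl[\sum_rA_{l,r}Z_r\,y^p/X_r\Bigr]\le(1-\e)E[(Y+1)^p]\le\sigma^2E[(y+2)^p].
\]
Apply (\ref{young}) with $u=y/\sigma$ and $X=X_r$, multiply by $\sigma^{p-1}A_{l,r}Z_r$, and sum over $r$. This gives
\[
pE[y^p]-(p-1)\sigma E[(y+2)^p]\le\sigma^{p-1}\sum_rA_{l,r}E[Z_rX_r^{p-1}].
\]
Since $Y\le y+2$ and $p\ge2$,
\[
Y^p-\bigl[py^p-(p-1)\sigma(y+2)^p\bigr]\le p\bigl[(1-\e/4)(y+2)^p-y^p\bigr].
\]
The right side is nonpositive if $y+2\ge8p/\e$, and is at most $p(8p/\e)^p\le(16p/\e)^p$ otherwise. This proves the proposition with $B=16p/\e$.
\end{proof}

\subsection*{Upper bounds for a single document}

\begin{proof}[Proof of Proposition \ref{tag}]
Add to the input a document on route $r$ with arrival time $-t$ and service time $s$, and let $\tilde X_r(\cdot)$ be the resulting slowdown in $\cN(b,K)$. By the Mecke formula for Poisson processes (\cite{LP}, Theorem 4.1),
\[
E\bigl[Z^b_r(X^b_r)^{p-1}\bigr]=\nu_r\int_0^\infty\!\!\int_0^\infty E\bigl[\tilde X_r(0)^{p-1};\text{ the added document is present at time }0\bigr]\,dt\,dH_r(s).
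\]
The added document contributes at most $1$ to each $Y_l$. By Lemma \ref{comp}, the other documents are therefore dominated by those of $\cN(b+1,K)$ with the original input, and $\tilde X_r\le X_r^{b+1}$ at all times. Let $X^*$ be the maximal function of $X_r^{b+1}$ in reversed time. By (\ref{cs}), the added document can be present at time $0$ only if $t\le sX^*$. The last display is thus at most $\rho_rE[(X_r^{b+1})^{p-1}X^*]$. The proposition follows from H\"older's inequality and (\ref{max}).
\end{proof}

\section{Lower bounds on $|Z|$ for networks with a stopping set}\label{sec5}

In this section, we prove Theorem \ref{thm2}. We assume its hypotheses, fix a stopping set $S$, and set $I(z)=\sum_{l\in S}I_l(z)$. The network is in equilibrium, and all estimates are uniform in $\e\in(0,1/2]$. We fix $s_0>0$ with $\bar H_r(s_0)\ge1/2$ for all $r$, and call a document \emph{large} if its service time exceeds $s_0$. A vector is \emph{positive} if all its coordinates are.

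We will show that, with high probability, $I$ is at least of order $|Z|^{-1/2}$ and at most of order $\e$. To avoid difficulties with empty or nearly empty routes, we evaluate $I$ at $Z+v$ for bounded positive integer vectors $v$.

\subsection*{Sensitivity of the unused capacity}

The first lemma says that some link of $S$ always responds to a change in some coordinate. It is the only place where the rank condition and the definition of a stopping set are used.

\begin{lem}\label{tie}
There is $c_1>0$ such that the positive states can be covered by finitely many sets $F$ of the following kind. Associated with $F$ are a link $l\in S$, a route $r$, and a set of routes $\cR_F\ni r$, with $\lambda_q(z)\le\lambda_r(z)$ for all $q\in\cR_F$ and $z\in F$. If $z,z'\in F$ and $k>0$ satisfy
\begin{equation}\label{near}
\sum_{q\in\cR_F}\bigl|z'_q-z_q-k1\{q=r\}\bigr|\le c_1k,
\end{equation}
then $|I_l(z')-I_l(z)|\ge c_1k\lambda_r(z')$.
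\end{lem}

\begin{proof}
Given a positive $z$, construct a list of links $l_1,\ldots,l_n$ as follows. Among the routes that use none of $l_1,\ldots,l_{j-1}$, take one with the smallest rate. Call this rate $\gamma_j$, and let $l_j$ be a bottleneck for the route. Stop when no routes remain. Let $\cR_j$ be the set of routes that use $l_j$ but no earlier link of the list. The sets $\cR_j$ are nonempty, partition $\cR$, and are determined by the list. Each $l_j$ is saturated, $\lambda_q=\gamma_j$ on $\cR_j$, and $\gamma_1\le\cdots\le\gamma_n$.

Some $l\in S$ is not in the list. Otherwise, if $l_j$ were the last member of $S$ in the list, a route in $\cR_j$ would use exactly one link of $S$.

Start from the row $A_l$ of $A$. For $j=n,n-1,\ldots$ in turn, subtract a multiple of the row $A_{l_j}$ so as to make the vector vanish on $\cR_j$, for as long as this is possible. Since $A_{l_j}$ vanishes on $\cR_{j+1},\ldots,\cR_n$, the zeros already created are preserved. The rows of $A$ are linearly independent, so the procedure fails at some $j=i$. We then have a vector $\beta$ that is supported on $\cR_F:=\cR_1\cup\cdots\cup\cR_i$ and is not a multiple of $A_{l_i}$ on $\cR_i$. Because the links $l_j$ are saturated, $I_l(z)+\beta\cdot\Lambda(z)$ is constant over all $z$ that admit this list. Set
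\[
\chi(z)=\sum_{q\in\cR_i}\beta_qz_q\Big/\sum_{q\in\cR_i}A_{l_i,q}z_q ,
\]
which is bounded. There is $c>0$ such that, for every positive $z$, some $r\in\cR_i$ satisfies
\begin{equation}\label{trans}
|\beta_r-\chi(z)A_{l_i,r}|\ge c .
\end{equation}
Let $F$ be the set of positive $z$ that admit the given list and satisfy (\ref{trans}) for the given $r$. There are finitely many such sets, and they cover the positive states.

Suppose $z,z'\in F$ satisfy (\ref{near}). Write $\gamma_j'$ for the rates in $z'$, and set $h=k\gamma_i'=k\lambda_r(z')$. For $q\in\cR_j$,
\[
\Lambda_q(z')-\Lambda_q(z)=z_q(\gamma'_j-\gamma_j)+\gamma'_j(z'_q-z_q).
\]
Also, $A_{l_j}\cdot(\Lambda(z')-\Lambda(z))=0$, and $A_{l_j}$ is positive on $\cR_j$. By induction on $j<i$, these equations give $|\Lambda_q(z')-\Lambda_q(z)|\le Cc_1h$ on $\cR_1\cup\cdots\cup\cR_{i-1}$, where $C$ depends only on $A$. For $j=i$, they give
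\[
(\gamma_i'-\gamma_i)\sum_{q\in\cR_i}A_{l_i,q}z_q=-A_{l_i,r}h+O(c_1h).
\]
Hence $\beta\cdot(\Lambda(z')-\Lambda(z))=(\beta_r-\chi(z)A_{l_i,r})h+O(c_1h)$. By (\ref{trans}), this is at least $c_1h$ in absolute value if $c_1$ is small enough.
\end{proof}

\subsection*{Two properties of the equilibrium}

The next lemma says that a nonempty route is unlikely to be starved.

\begin{lem}\label{reg}
For each nonnegative integer vector $v$ and each $\theta>0$, there is $\kappa>0$ such that, with probability at least $1-\theta$, $\Lambda_r(Z+v)\ge\kappa$ for all $r$ with $Z_r+v_r>0$.
\end{lem}

\begin{proof}
Set $c=\min_r\nu_r^*/8$. By (\ref{max}) and the strong law of large numbers, there are $K$ and $t_0$ for which both of the following hold, outside an event of probability at most $\theta$:
\begin{enumerate}
\item[(i)] for all $t>0$, the total number of arrivals and departures in $(-t,0]$ is at most $Kt$;
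\item[(ii)] for all $t\ge t_0$, at least $ct$ large documents arrive on each route in $(-t,0]$.
\end{enumerate}
Assume (i) and (ii). Set $z=Z(0)+v$, and suppose that $z_r>0$ and $\Lambda_r(z)<\kappa$. Then $\lambda:=\lambda_r(z)<\kappa$. Set $\eta=cs_0/(4C_0K)$ and $t=\eta/\lambda$. If $\kappa$ is small, then $t\ge t_0$ and, by Lemma \ref{lip}, for $t'\in[-t,0]$,
\[
\Lambda_r(Z(t'))\le\kappa+C_0\lambda(Kt+|v|)\le cs_0/2 .
\]
So at most $ct/2$ of the large documents that arrive on $r$ in $(-t,0]$ have departed by time $0$. Hence $z_r\ge ct/2$, that is, $\Lambda_r(z)\ge c\eta/2$. This is a contradiction for small $\kappa$.
\end{proof}

\begin{lem}\label{shift}
For each nonnegative integer vector $v$ and each $\theta>0$, there is $K$ such that $P(I(Z+v)>K\e)\le\theta$.
\end{lem}

\begin{proof}
For small $t_1$, with probability at least $1-\theta/4$, there is no arrival or departure in $(0,t_1]$. In that case, each document on each route $r$ has residual service time greater than $t_1\lambda_r(Z(0))$ at time $0$. Apply Lemma \ref{reg} with $v=0$ and with $\theta/4$ in place of $\theta$. We see that the event $\Omega_0$ that, for all $r$, all residual service times on $r$ exceed $\kappa t_1/Z_r(0)$ at time $0$ has probability at least $1-\theta/2$.

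Set $t_2=(\kappa t_1\wedge s_0)/C_0$. With probability at least some $c>0$, independently of the state at time $0$, the arrivals in $(0,t_2]$ consist of exactly $v_r$ large documents on each route $r$. If $\Omega_0$ also occurs, there is no departure by time $t_2$, since $\Lambda_r\le C_0$. Then $Z(t_2)=Z(0)+v$. By (\ref{idle}) and Markov's inequality,
\[
c\,P\bigl(\Omega_0,\ I(Z(0)+v)>K\e\bigr)\le P\bigl(I(Z(t_2))>K\e\bigr)\le|S|/K .
\]
The lemma follows by taking $K$ large.
\end{proof}

\subsection*{Derivation of Theorem \ref{thm2}}

For $F$, $l$ and $r$ as in Lemma \ref{tie}, set
\[
F_\delta=\bigl\{z\in F:\ \lambda_r(z)\le\delta^2,\ I_l(z)\le\delta\lambda_r(z)^{1/2}\bigr\}.
\]
The main estimate of this section is the following proposition.

\begin{prop}\label{anti}
For each $F$ and each positive integer vector $v$, $\sup_\e P(Z+v\in F_\delta)\to0$ as $\delta\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2}]
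Let $\theta>0$, and let $N$ be the number of sets $F$. Fix an integer $m\ge N/\theta$, and let $v$ be uniform on $\{1,\ldots,m\}^\cR$ and independent of $Z$. By the proposition, there is $\delta_0$ with $P(Z+v\in F_{\delta_0})\le\theta/N$ for each $F$. Choose $0<\delta\le\delta_0$ with $\delta C_0^{1/2}<c_1\delta_0^2$, and set
\[
F'=\bigl\{z\in F:\ \lambda_r(z)>\delta_0^2,\ I_l(z)\le\delta\lambda_r(z)^{1/2}\bigr\}.
\]
Since $\lambda_r(z)\le C_0$ at positive states, Lemma \ref{tie} shows that $F'$ cannot contain two states that differ only in the coordinate $r$. Hence $P(Z+v\in F')\le1/m\le\theta/N$.

With probability at least $1-2\theta$, therefore, $Z+v$ lies in none of the sets $F_{\delta_0}$ and $F'$. It lies in some $F$, and then, by (\ref{min}),
\[
I(Z+v)>\delta\lambda_r(Z+v)^{1/2}\ge\delta|Z+v|^{-1/2}.
\]
By Lemma \ref{shift}, there is $K$ with $I(Z+v)\le K\e$ with probability at least $1-\theta$. So $|Z|\ge(\delta/K)^2\e^{-2}-m|\cR|$ with probability at least $1-3\theta$. Since $\delta$, $K$ and $m$ do not depend on $\e$, this gives (\ref{low}).
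\end{proof}

\subsection*{Proof of Proposition \ref{anti}}

We add documents to route $r$, few enough that the law of the process hardly changes. We then show that the network cannot compensate for them over a time that is a small multiple of $1/\lambda_r$. Copies of the network that receive different numbers of added documents are consequently rarely in $F_\delta$ at the same time.

Fix a small $\theta>0$. Set $n=\lceil1/\theta\rceil$ and $K=2|\nu^*|n/\theta$, and take $\kappa$ from Lemma \ref{reg}. Below, $\tau>0$ will be chosen small depending on these constants, and then $\delta$ small depending also on $\tau$. Set $z=Z(0)+v$ and
\[
\Omega_0=\{z\in F_\delta,\ \Lambda_q(z)\ge\kappa\text{ for all }q\}.
\]
The following constructions are made on $\Omega_0$.

\medskip\noindent\emph{Step 1: Separating slow and fast routes.}
Choose $\gamma=4^i\lambda_r(z)$, with $0\le i<|\cR|$, so that no rate $\lambda_q(z)$ lies in $(\gamma,4\gamma]$. Set
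\[
J=\{q:\lambda_q(z)\le\gamma\},\qquad U=\{z':|z'-z|\le\kappa/(8C_0\gamma)\}.
\]
Then $\cR_F\subseteq J$. For $q\in J$, we have $z_q\ge\kappa/\gamma$, so $z'_q\ge\kappa/(2\gamma)$ on $U$. By Lemma \ref{lip},
\begin{equation}\label{r1}
\tfrac12\lambda_q(z)\le\lambda_q(z')\le2\lambda_q(z)\qquad\text{for }q\in J,\ z'\in U.
\end{equation}
For $q\notin J$ and $z'\in U$, we have $\lambda_q(z')>2\gamma$. Otherwise, the same lemma would give
\[
\kappa/2\le z_q(\lambda_q(z)-\lambda_q(z'))\le2C_0\gamma|z-z'|\le\kappa/4 .
\]
So, when Lemma \ref{lip} is applied to two states in $U$ and a route in $J$, only routes in $J$ enter the bound. This gives
\begin{equation}\label{r2}
|\lambda_q(z')-\lambda_q(z'')|\le\frac{4C_0\gamma}\kappa\,\lambda_q(z)\sum_{q'\in J}|z'_{q'}-z''_{q'}|\qquad\text{for }q\in J,\ z',z''\in U.
\end{equation}

\medskip\noindent\emph{Step 2: The copies.}
Set
\[
T=\tau/\gamma,\qquad k=\bigl\lceil3c_1^{-1}\delta\lambda_r(z)^{-1/2}\bigr\rceil .
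\]
For $j=0,\ldots,n-1$, let $Z^j(\cdot)$ be a copy of the network with the same state at time $0$ and the same later arrivals, together with $jk$ \emph{added} documents on route $r$. These have independent arrival times that are uniform on $(0,\theta T]$, and independent service times with law $H_r$ conditioned to exceed $s_0$. Thus $Z^0=Z$.

Condition on the state at time $0$. The number $\Pi$ of large documents arriving on $r$ in $(0,\theta T]$ is Poisson with mean at least $\nu^*_r\theta T/4$. The total variation distance between the laws of copies $j$ and $0$ is at most that between $\Pi+jk$ and $\Pi$. By unimodality, this is at most $nk\max_iP(\Pi=i)\le nk\,E[\Pi]^{-1/2}$. Since $\lambda_r(z)\le\delta^2$, we have $k\le C\delta\lambda_r(z)^{-1/2}$, while $T\ge4^{-|\cR|}\tau/\lambda_r(z)$. The distance is therefore at most $Cn\delta(\theta\tau)^{-1/2}$. We take $\delta$ small enough that this is at most $\theta/n$.

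Let $\Omega_1\subseteq\Omega_0$ be the event that, in each copy and for all $t>0$, the total number of arrivals and departures in $(0,t]$ is at most $Kt$. By (\ref{max}), this condition fails for $Z$ with probability at most $\theta/n$. Hence
\begin{equation}\label{om}
P(\Omega_0\setminus\Omega_1)\le2\theta .
\end{equation}
Since $\gamma\le4^{|\cR|}\delta^2$, we may assume that $K\tau+|v|\gamma\le\kappa/(8C_0)$. On $\Omega_1$, the states $Z^j(t)$ and $Z^j(t)+v$ then lie in $U$ for all $t\in[0,T]$. We also assume that $2\tau<s_0$. By (\ref{r1}), all added documents are then present throughout $[\theta T,T]$.

\medskip\noindent\emph{Step 3: The other documents are hardly affected.}
We work on $\Omega_1$. Let $e_j(t)$ be the number of documents on routes in $J$, other than added documents, that are present at time $t$ in exactly one of the copies $0$ and $j$. Set $Q_j=\int_0^Te_j(t)\,dt$. By (\ref{r2}), for $q\in J$,
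\[
\int_0^T|\lambda_q(Z^j(t))-\lambda_q(Z^0(t))|\,dt\le\frac{4C_0\gamma}\kappa\,\lambda_q(z)\,(nkT+Q_j).
\]
When a document on $q$ first leaves one of the two copies, at a time in $[0,T]$, its residual service time in the other is at most this quantity. By (\ref{r1}), it therefore contributes at most $8C_0\gamma\kappa^{-1}(nkT+Q_j)$ to $Q_j$. At most $2KT$ documents contribute, so
\[
Q_j\le16C_0K\kappa^{-1}\tau\,(nkT+Q_j).
\]
For small $\tau$, this implies $Q_j\le c_1\theta kT/n$. Consequently, $\sum_je_j(t)\le c_1k$ for all $t\in[0,T]$ outside a set of measure at most $\theta T$.

Let $t\in[\theta T,T]$ be outside this set, and let $i<j$. The states $Z^i(t)+v$ and $Z^j(t)+v$ satisfy (\ref{near}), with $(j-i)k$ in place of $k$. If both were in $F_\delta$, Lemma \ref{tie} and (\ref{r1}) would give
\[
c_1k\lambda_r(z)/2\le\delta(2\lambda_r(z))^{1/2},
\]
contrary to the choice of $k$. So at most one of the states $Z^j(t)+v$ is in $F_\delta$. Let $f_j$ be the fraction of $[0,T]$ during which $Z^j(t)+v\in F_\delta$. We have shown that
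\begin{equation}\label{frac}
\sum_jf_j\le1+2\theta n\le3\theta n\qquad\text{on }\Omega_1 .
\end{equation}

\medskip\noindent\emph{Step 4: Return to the equilibrium.}
By (\ref{om}) and (\ref{frac}), $\sum_jE[f_j;\Omega_0]\le5\theta n$. By Step 2, $E[f_0;\Omega_0]\le E[f_j;\Omega_0]+\theta$ for each $j$. Hence $E[f_0;\Omega_0]\le6\theta$, and
\[
P(\Omega_0,\ f_0\ge\theta^{1/2})\le6\theta^{1/2}.
\]
Set $\xi(t)=1\{Z(t)+v\notin F_\delta\}$. If $z\notin F_\delta$, then $\xi^*=1$ by right continuity. On $\Omega_0\cap\{f_0<\theta^{1/2}\}$, we have $\xi^*>1-\theta^{1/2}$. Together with Lemma \ref{reg}, this shows that $P(\xi^*>1-\theta^{1/2})\ge1-7\theta^{1/2}$. By the first inequality in (\ref{max}),
\[
P(Z+v\notin F_\delta)=E[\xi(0)]\ge(1-\theta^{1/2})(1-7\theta^{1/2}).
\]
Since $\theta$ is arbitrary and no choice depended on $\e$, the proposition follows. \qed

\section{Upper bounds on $E[|Z|]$ for exponential service times}\label{sec6}

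In this section, we prove Theorem \ref{thm3}. The process $Z(\cdot)$ is now a Markov chain with bounded jump rates, whose generator we denote by $\cG$. By Theorem \ref{thm1}, $Z$ has all moments, so $E[\cG f(Z)]=0$ for every $f$ of polynomial growth. We use piecewise linear test functions, smoothed in the spirit of \cite{DM}. The resulting bound depends on the margin $\eta$ by which the linear pieces overlap.

\begin{lem}\label{smooth}
Let $\ell_1,\ldots,\ell_N$ be linear functions, not depending on $\e$, with $\ell^*(z):=\max_i\ell_i(z)\ge c|z|$. Suppose that, for some $\eta\in(0,1]$,
\begin{equation}\label{marg}
\cG\ell_i(z)\le-c\e\qquad\text{whenever }z\ne0\text{ and }\ell_i(z)\ge(1-\eta)\ell^*(z).
\end{equation}
Then $E[|Z|]\le C/(\eta\e)$, where $C$ does not depend on $\eta$ or $\e$.
\end{lem}

\begin{proof}
For $h>0$, set
\[
V=\max_\pi\Bigl\{\sum_i\pi_i\ell_i-\frac h2\sum_i\pi_i^2\Bigr\},
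\]
where $\pi$ ranges over probability vectors. Then $V\le\ell^*\le V+h$. The maximizer $\pi$ is the Euclidean projection of $(\ell_i/h)$ onto the simplex, and is the gradient of $V$ as a function of $(\ell_i)$. This gradient is therefore Lipschitz with constant $1/h$, and $\pi_i>0$ only if $\ell_i\ge\ell^*-h$. Hence $\cG V\le\sum_i\pi_i\cG\ell_i+C/h$.

Taking $h=2C/(c\e)$, we get $\cG V\le-c\e/2$ whenever $V\ge h/\eta$. Set $V_+=(V-h/\eta)\vee0$. The jumps of $V$ are bounded uniformly in $h$, so $\cG(V_+^2)\le-c\e V_++C'$. Thus $E[V_+]\le C'/(c\e)$, and the lemma follows.
\end{proof}

Set $u_r=z_r/\rho_r^*$ and, for each critical link $l$,
\[
\bar u_l=\sum_rA_{l,r}m_rz_r\Big/\sum_rA_{l,r}m_r\rho_r^* .
\]
Then, for $z_r>0$ and for appropriate constants $a_l>0$,
\begin{equation}\label{gen}
\cG u_r=(1-\e-u_r\lambda_r)/m_r,\qquad\cG\bar u_l=a_l(I_l-\e).
\end{equation}
Since $A\rho^*\le1$, we have $Y_l\le\max_qu_q$ for all $l$. So, by (\ref{min}), $\lambda_r\ge1/\max_qu_q$.

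\subsection*{Networks with a stopping set}

Take the functions $u_r$ as the $\ell_i$. If $z\neq0$ and $u_r\ge(1-\e/2)\max_qu_q$, then $\cG u_r\le-\e/(2m_r)$. Lemma \ref{smooth}, with $\eta=\e/2$, gives $E[|Z|]\le C\e^{-2}$. The matching lower bound follows from Theorem \ref{thm2}.

\subsection*{Networks without a stopping set}

For a critical link $l$, (\ref{gen}) gives $\cG(\bar u_l^2)\ge c-2a_l\e\bar u_l$, the constant $c$ coming from the arrivals. Hence $E[|Z|]\ge c'/\e$.

For the upper bound, we verify (\ref{marg}) with a margin that does not depend on $\e$. Let $n$ be the number of critical links. They do not form a stopping set, so some route uses exactly one of them. Label this link $n$, remove it, and repeat. In this way, the critical links are labeled $1,\ldots,n$ so that link $j$ is used by a route $r_j$ that uses no critical link $i<j$. Take as the $\ell_i$ the functions
\[
u_r,\quad r\in\cR,\qquad\text{and}\qquad\frac{\bar u_j}{1-\eta_j},\quad 1\le j\le n,\qquad\text{where }\eta_j=\Gamma^j\eta .
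\]
We will choose $\Gamma$ large, and then $\eta$ so that $\eta_n$ is small. The constants $a$ and $C$ below depend on neither.

The allocation $\Lambda(z)$ is defined for real $z\ge0$ and is invariant under scaling. So, in checking (\ref{marg}) from (\ref{gen}), we may assume that $\max_ru_r=1$. Then $\ell^*\ge1$, and $\lambda_r\ge1$ for all $r$. For critical $j$, both $Y_j$ and $\bar u_j$ are averages of $u_r$, with fixed positive weights, over the routes that use $j$. Hence there is $a\in(0,1)$ with
\begin{equation}\label{avg}
a(1-\bar u_j)\le1-Y_j\le(1-\bar u_j)/a,\qquad 1-u_r\le(1-\bar u_j)/a\quad\text{for }j\in r,
\end{equation}
and with $Y_l\le1-a$ for all noncritical $l$.

Suppose first that $u_r\ge(1-\eta)\ell^*$. Then $u_r\ge1-\eta$ and $\ell^*\le1/(1-\eta)$. So, for each critical $j$,
\[
\bar u_j\le(1-\eta_1)/(1-\eta)\le1-(\Gamma-1)\eta .
\]
For large $\Gamma$ and small $\eta$, it follows from (\ref{avg}) that $Y_l\le1-\eta$ for all $l$. By (\ref{min}), $u_r\lambda_r\ge1$, and so $\cG u_r\le-\e/m_r$.

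Suppose next that $\bar u_j/(1-\eta_j)\ge(1-\eta)\ell^*$. By (\ref{gen}), it suffices to show that $j$ is saturated. We have $\bar u_j\ge1-2\eta_j$. By (\ref{avg}), each route $r$ using $j$ has $u_r\ge1-C\eta_j>0$, and hence $\Lambda_r\ge\rho_r^*(1-C\eta_j)$. Since $j$ is critical, its capacity constraint then gives $\Lambda_{r_j}\le\rho^*_{r_j}(1+C\eta_j)$. So $1/\lambda_{r_j}\ge1-C\eta_j$.

Let $i$ be a bottleneck for $r_j$. By (\ref{min}), $Y_i\ge1-C\eta_j$. For small $\eta_n$, the link $i$ is therefore critical, and $i\ge j$ by the choice of $r_j$. By (\ref{avg}), $\bar u_i\ge1-C\eta_j$. If $i>j$ and $\Gamma>C+2$, then
\[
(1-\eta)\ell^*\ge\frac{(1-\eta_j)(1-C\eta_j)}{1-\Gamma\eta_j}>\frac1{1-\eta_j}\ge\frac{\bar u_j}{1-\eta_j},
\]
contrary to our assumption. So $i=j$, and $j$ is saturated.

This verifies (\ref{marg}), and Lemma \ref{smooth} gives $E[|Z|]\le C/\e$. The proof of Theorem \ref{thm3} is complete. \qed

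\section{Lower bounds for long routes and for heavy tails}\label{sec7}

\subsection*{Long routes}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $k\ge2$ be the largest integer with $\binom{2k-1}{k-1}\le D$, so that $k\ge c\log D$. Take $2k$ routes, and one link for each set of $k$ routes, used by exactly those routes. Each route uses $\binom{2k-1}{k-1}$ links. Let $\nu_r=(1-\e)/k$, with exponential service times of mean $1$. Then (\ref{load}) holds.

For $z\ne0$, let $z_{(k)}$ be the $k$th largest coordinate, let $y=\max_lY_l(z)$ be the sum of the $k$ largest coordinates, and set $g=y-kz_{(k)}$. We interpret $g/y$ as $0$ when $z=0$. By (\ref{min}) and the capacity constraint, $\Lambda_r=z_r/y$ on the $k$ largest routes. Any other route shares a link with the $k-1$ largest, and so has $\Lambda_r\le z_{(k)}/y\le1/k$. Therefore
\[
\sum_r\Lambda_r\le2-g/y,\qquad\sum_r\bigl((\Lambda_r-1/k)\vee0\bigr)\le g/y .
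\]
By (\ref{cons}), the first inequality gives $E[g/y]\le2\e$. The second then gives $\sum_rE[|\Lambda_r-1/k|]\le6\e$. By symmetry, $E[|\Lambda_r-\Lambda_q|]\le6\e/k$ for $r\ne q$.

For an integer $i$, the drift of $|z_r-z_q-i|$ is at least $2(1-\e)/k\ge1/k$ when $z_r-z_q=i$, and is at least $-|\Lambda_r-\Lambda_q|$ otherwise. Its mean is zero, so
\[
P(Z_r-Z_q=i)\le6\e .
\]
Set $h=10^{-3}/\e\ge1$, and call a pair of routes close if $|Z_r-Z_q|\le h$. Each pair is close with probability at most $0.018$, and there are at most $3k(k-1)$ pairs. So, with probability at least $3/4$, at most $k(k-1)/4$ pairs are close. In that case, at least $k(k-1)/4$ pairs among the $k$ largest routes are not close. The sum of $|Z_r-Z_q|$ over all pairs among these routes is at most $(k-1)g$, so $g\ge kh/4$.

Also, $g/y\le8\e$ with probability at least $3/4$. Hence $|Z|\ge y\ge kh/(32\e)$ with probability at least $1/2$. By symmetry, $E[Y_l]=E[|Z|]/2$, and the theorem follows.
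\end{proof}

\subsection*{Heavy tails}

For the network (\ref{ex}), we construct a quantity that service pushes away from zero. Only unused capacity, or the limited stock of documents on routes $3$ and $4$, can push it back.

\begin{proof}[Proof of Theorem \ref{thm5}]
We take as the state the residual service times on routes $1$ and $2$, together with $Z_3$ and $Z_4$. Routes $1$ and $2$ use both links. By (\ref{min}) and the capacity constraints, their documents are all served at rate $\lambda=1/(Y_1\vee Y_2)$. We set $\lambda=0$ when $Z=0$.

Let $f(s)=(1-e^{-\e s})/\e$, so that $f'=1-\e f$ and $\frac12(s\wedge\e^{-1})\le f(s)\le\e^{-1}$. For $r=1,2$, let $U_r$ be the sum of $f$ over the residual service times on route $r$. Service changes $U_r$ at rate $-\Lambda_r+\e\lambda U_r$. Set
\[
U=U_1-U_2+2(Z_3-Z_4).
\]
By symmetry, arrivals contribute nothing to the mean drift of $U$. Since $2(I_1-I_2)=-(\Lambda_1-\Lambda_2)-2(\Lambda_3-\Lambda_4)$, this drift is $\e\lambda U+R$, where
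\[
R=2(I_1-I_2)-2\e\lambda(Z_3-Z_4).
\]
By (\ref{idle}) and $\lambda|Z_3-Z_4|\le1$, we have $E[|R|]\le6\e$.

Set $\sigma^2=\int f^2\,dH$ and $h=\sigma^2/(60\e)$. Since $\sigma^2\to\infty$ as $\e\to0$, we may assume that $h\ge2/\e$. Let $\psi$ be the convex function with $\psi(0)=0$ and $\psi'(u)=(-1)\vee((u/h)\wedge1)$. The variable $\psi(U)$ is integrable by Theorem \ref{thm1}, and its jumps, jump rates and derivative are bounded. So its mean drift in equilibrium is zero.

By convexity, the drift of $\psi(U)$ is at least $\psi'(U)(\e\lambda U+R)$. When $|U|\le h/2$, an arrival on route $1$ or $2$ keeps $U$ in $[-h,h]$, where $\psi''=1/h$. These arrivals then contribute an additional $\nu_1\sigma^2/h\ge12\e$. When $|U|>h/2$, we have $\psi'(U)U\ge h/4$, and always $\psi'(U)U\ge0$. Therefore
\[
12\e\,P(|U|\le h/2)+\frac{\e h}4\,E[\lambda;\ |U|>h/2]\le6\e .
\]
It follows that $P(|U|>h/2)\ge1/2$ and $E[\lambda;|U|>h/2]\le24/h$. Since $\lambda\ge1/|Z|$ when $Z\ne0$, the Cauchy--Schwarz inequality gives $1/4\le24E[|Z|]/h$. Thus
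\[
E[|Z|]\ge\frac h{96}\ge c\,\e^{-1}\int_0^\infty(s\wedge\e^{-1})^2\,dH(s).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} Asmussen, S. (2003). \emph{Applied Probability and Queues}, 2nd ed. Springer, New York.

\bibitem{BG} Bertsekas, D. and Gallager, R. (1992). \emph{Data Networks}, 2nd ed. Prentice Hall, Englewood Cliffs, NJ.

\bibitem{BM} Bonald, T. and Massouli\'e, L. (2001). Impact of fairness on Internet performance. In \emph{Proceedings of ACM Sigmetrics} 82--91.

\bibitem{BMPV} Bonald, T., Massouli\'e, L., Prouti\`ere, A. and Virtamo, J. (2006). A queueing analysis of max-min fairness, proportional fairness and balanced fairness. \emph{Queueing Syst.} \textbf{53} 65--84.

\bibitem{BP} Bonald, T. and Prouti\`ere, A. (2004). On stochastic bounds for monotonic processor sharing networks. \emph{Queueing Syst.} \textbf{47} 81--106.

\bibitem{BRo} Bonald, T. and Roberts, J. (2015). Multi-resource fairness: Objectives, algorithms and performance. In \emph{Proceedings of ACM Sigmetrics}. arXiv:1410.0782.

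\bibitem{Br} Bramson, M. (2010). Network stability under max--min fair bandwidth sharing. \emph{Ann. Appl. Probab.} \textbf{20} 1126--1176.

\bibitem{dV} de Veciana, G., Lee, T. J. and Konstantopoulos, T. (2001). Stability and performance analysis of networks supporting elastic services. \emph{IEEE/ACM Trans. Networking} \textbf{9} 2--14.

\bibitem{Di} Di, C., Proietti, D., Telatar, I. E., Richardson, T. J. and Urbanke, R. L. (2002). Finite-length analysis of low-density parity-check codes on the binary erasure channel. \emph{IEEE Trans. Inform. Theory} \textbf{48} 1570--1579.

\bibitem{DM} Down, D. and Meyn, S. P. (1997). Piecewise linear test functions for stability and instability of queueing networks. \emph{Queueing Syst.} \textbf{27} 205--226.

\bibitem{ES} Eryilmaz, A. and Srikant, R. (2012). Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Syst.} \textbf{72} 311--359.

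\bibitem{Fay} Fayolle, G., de La Fortelle, A., Lasgouttes, J.-M., Massouli\'e, L. and Roberts, J. (2001). Best-effort networks: Modeling and performance analysis via large networks asymptotics. In \emph{Proceedings of IEEE Infocom}. arXiv:1207.3650.

\bibitem{FL} Fayolle, G. and Lasgouttes, J.-M. A nonlinear integral operator encountered in the bandwidth sharing of a star-shaped network. arXiv:1207.3642.

\bibitem{FW} Fu, Y. and Williams, R. J. (2020). Stability of a subcritical fluid model for fair bandwidth sharing with general file size distributions. \emph{Stoch. Syst.} \textbf{10} 251--273.

\bibitem{Gh} Ghodsi, A., Zaharia, M., Hindman, B., Konwinski, A., Shenker, S. and Stoica, I. (2011). Dominant resource fairness: Fair allocation of multiple resource types. In \emph{Proceedings of USENIX NSDI}.

\bibitem{Kang} Kang, W. N., Kelly, F. P., Lee, N. H. and Williams, R. J. (2009). State space collapse and diffusion approximation for a network operating under a fair bandwidth sharing policy. \emph{Ann. Appl. Probab.} \textbf{19} 1719--1780.

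\bibitem{Kr} Krengel, U. (1985). \emph{Ergodic Theorems}. De Gruyter, Berlin.

\bibitem{LP} Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge Univ. Press, Cambridge.

\bibitem{Mas} Massouli\'e, L. (2007). Structural properties of proportional fairness: Stability and insensitivity. \emph{Ann. Appl. Probab.} \textbf{17} 809--839.

\bibitem{MR} Massouli\'e, L. and Roberts, J. (2000). Bandwidth sharing and admission control for elastic traffic. \emph{Telecommunication Systems} \textbf{15} 185--201.

\bibitem{Pag} Paganini, F., Tang, A., Ferragut, A. and Andrew, L. L. H. (2012). Network stability under alpha fair bandwidth allocation with general file size distribution. \emph{IEEE Trans. Automat. Control} \textbf{57} 579--591.

\bibitem{STZ} Shah, D., Tsitsiklis, J. N. and Zhong, Y. (2014). Qualitative properties of $\alpha$-fair policies in bandwidth-sharing networks. \emph{Ann. Appl. Probab.} \textbf{24} 76--113.

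\bibitem{VZZ} Vlasiou, M., Zhang, J. and Zwart, B. (2014). Insensitivity of proportional fairness in critically loaded bandwidth sharing networks. arXiv:1411.4841.

\bibitem{Wang} Wang, W., Maguluri, S. T., Srikant, R. and Ying, L. (2022). Heavy-traffic insensitive bounds for weighted proportionally fair bandwidth sharing policies. \emph{Math. Oper. Res.} \textbf{47}. arXiv:1808.02120.

\bibitem{YY} Ye, H.-Q. and Yao, D. D. (2012). A stochastic network under proportional fair resource control---diffusion limit with multiple bottlenecks. \emph{Oper. Res.} \textbf{60} 716--738.

\end{thebibliography}
\end{document}
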